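\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{Cohen-Lenstra Statistics for Algebraic Geometry Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peng, Chen, and Zhao have asked how far the algebraic geometric secret sharing schemes of Chen and Cramer are from threshold schemes when the field $\F_q$ is fixed and the genus $g$ grows. Riemann-Roch leaves a window of $2g$ coalition sizes undecided. We show that for random coalitions the window has bounded width, whenever the length $n$ and rate $R$ of the underlying code satisfy $\lim g/n<R(1-R)$. In particular, these codes achieve the capacity of the erasure channel with bounded expected overhead. The same is true of every linear code whose distance and dual distance are large enough. Over a prime field, we further prove that the corank of a random maximal minor of any such code has the Cohen-Lenstra distribution in the limit. For algebraic geometry codes over an arbitrary finite field we prove this for almost all divisor classes, and we find the same distribution for the number of independent sections of a random line bundle on any sequence of curves whose number of rational points tends to infinity.
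\end{abstract}

\maketitle

\section{Introduction}

Throughout, $q$ is a fixed prime power. Write $\eta_a=\prod_{i=1}^a(1-q^{-i})$ for $0\le a\le\infty$, and for integers $a,b\geq 0$ let
$$
\mu(a,b)=\frac{\eta_\infty}{q^{ab}\,\eta_a\,\eta_b}.
$$
For $u\in\Z$, the numbers $\mu_u(j):=\mu(j,j+|u|)$ form a probability measure on the integers $j\ge0$. It is the limit, as $k\to\infty$, of the probability that a uniformly random $k\times(k+u)$ matrix over $\F_q$ falls short of full rank by $j$. When $q$ is prime, it is also the distribution of $q$-ranks in the heuristics of Cohen and Lenstra \cite[Theorem 6.3]{CL84}.

We study the same statistic for a matrix that is not random. Let $C\subset\F_q^E$ be a linear code of length $n=|E|$ and dimension $k$. For $T\subset E$, let $\rk T$ be the rank of the columns indexed by $T$ in a generator matrix of $C$, and let
$$
\delta(T)=\min(k,|T|)-\rk T.
$$
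We write $T_u$ for a uniformly random subset of $E$ of size $k+u$. When $u\geq 0$, we have $\delta(T_u)=0$ exactly when a codeword can be recovered from its coordinates in $T_u$.

For an algebraic geometry code on a curve of genus $g$, Riemann-Roch gives $\delta(T_u)=0$ for $|u|\geq g$. Over a fixed field $g$ grows at least linearly with $n$, so this leaves a linear range of sizes undecided. The range is important in the secret sharing schemes that Chen and Cramer \cite{CC06} built from these codes. There, coalitions of fewer than $k-g$ players learn nothing about the secret, and coalitions of at least $k+g$ players recover it. In the worst case, a gap linear in $n$ is unavoidable \cite{CCX13}. Peng, Chen, and Zhao \cite{PCZ21} showed that if $q\to\infty$ with $g=o(\sqrt q)$, then almost all coalitions behave as they would in a scheme with threshold $k$. They left open the case for which the schemes were designed.

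\begin{question}[Peng-Chen-Zhao, cf. Section 2.2 of \cite{PCZ21}]\label{Q:PCZ}
When $q$ is fixed and $g\to\infty$, what proportion of the coalitions of each size in the gap can recover the secret? Are the schemes asymptotically threshold?
\end{question}

Their method uses Weil's bound for character sums on the curve, which is weaker than the trivial bound in this regime, and they suggested that the schemes are not asymptotically threshold. Our main result describes $\delta(T_u)$ in the gap. Let $q_0$ be the order of the largest proper subfield of $\F_q$, with $q_0=1$ if $q$ is prime.

\begin{theorem}\label{T:AG}
Consider a sequence of algebraic geometry codes over $\F_q$ with $n\to\infty$, $k/n\to R$, and $g/n\to\gamma$, where $\gamma<R(1-R)$.
\begin{enumerate}
\item There are $c_1,c_2>0$, depending only on $R$ and $\gamma$, such that for $n$ large, all $u$, and all $j\geq1$,
$$
\P(\delta(T_u)\geq j)\leq c_1e^{-c_2(j+|u|)}.
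$$
\item If $q_0\gamma<\max(R,1-R)$, and in particular if $q$ is prime, then for all fixed $u$ and $j$,
\begin{equation}\label{E:law}
\lim_{n\to\infty}\P(\delta(T_u)=j)=\mu_u(j).
\end{equation}
\item For every $q$, Equation~\eqref{E:law} holds provided that the divisor class defining each code avoids an exceptional set, which contains a proportion $o(1)$ of the classes of its degree.
\end{enumerate}
\end{theorem}

For square $q$, there are towers of curves with $\gamma=1/(\sqrt q-1)$ \cite{TVZ82,GS95}, and the theorem applies to them once $q\geq49$. Part (2) applies to Serre's towers \cite{Ser83} over large prime fields, and to the towers of \cite{BBGS15} when $q=p^{2m+1}$ with $p$ prime and $m\geq2$.

In Section~\ref{S:sharing} we deduce the answer to Question~\ref{Q:PCZ} for $\gamma<R(1-R)$. The proportion of coalitions that recover the secret does not jump from $0$ to $1$ in a single step, so in the strictest sense the suggestion of \cite{PCZ21} is correct. However, it passes from $\epsilon$ to $1-\epsilon$ within $O(\log(1/\epsilon))$ steps of $k$, however large the genus. Part (1) also shows that on an erasure channel with fixed erasure probability, the block error probability is within $O(n^{-1/2})$ of the probability that fewer than $k$ symbols arrive. So these codes achieve capacity.

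The first two parts of Theorem~\ref{T:AG} use nothing about curves beyond the minimum distance $d$ of $C$ and the minimum distance $d^\perp$ of its dual. They follow from two theorems about arbitrary codes with $0<k<n$ that satisfy
\begin{equation}\label{E:hyp}
d\geq x(n-k)\quad\text{and}\quad d^\perp\geq yk,\qquad\text{where } x,y\in(0,1]\text{ and }x+y>1.
\end{equation}

\begin{theorem}[Distances bound the corank]\label{T:introtail}
If $C$ satisfies \eqref{E:hyp}, then a random set of $k$ coordinates determines the codeword with probability at least $1-1/(x+y)$. If the coordinates are revealed in a random order, the expected number needed to determine the codeword is at most $k+1/(x+y-1)$.
\end{theorem}

We prove this, together with exponential tail bounds, in Theorem~\ref{T:tail}.

\begin{theorem}[Distances determine the distribution]\label{T:univ}
Consider a sequence of codes over $\F_q$ with $k,n-k\to\infty$ that satisfy \eqref{E:hyp} for fixed $x,y$. If $\max(x,y)>1-1/q_0$, and in particular if $q$ is prime, then \eqref{E:law} holds for all $u$ and $j$.
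\end{theorem}

For example, this applies to every sequence of self-dual codes over a prime field with $d\geq(1/4+\epsilon)n$. The measures $\mu_u$ are known to be universal for matrices with independent entries (see \cite{KK01,Woo19}). In Theorem~\ref{T:univ} the entries are fixed, and the only randomness is the choice of columns.

Tillich and Z\'emor \cite{TZ00} proved that a code of large distance has a sharp threshold on the erasure channel, but their argument does not locate the threshold. Didier \cite{Did06} and Pfister, Sprumont, and Z\'emor \cite{PSZ25} used the supports of subcodes to bound the block error probability. Kudekar, Kumar, Mondelli, Pfister, \c{S}a\c{s}o\u{g}lu, and Urbanke \cite{KKM17} showed that doubly transitive codes achieve capacity under bitwise decoding. For Reed-Muller codes, Hassani, Kudekar, Mondelli, and Urbanke \cite{HKMU26} have recently located the threshold to within $n^{1/2+o(1)}$ coordinates. Our results concern a different class of codes. They assume no symmetry and locate the threshold to within $O(1)$ coordinates.

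The argument for part (3) of Theorem~\ref{T:AG} also gives a result in Brill-Noether theory over finite fields, for which far fewer rational points are needed.

\begin{theorem}[Sections of a random line bundle]\label{T:BN}
Consider a sequence of curves $X$ over $\F_q$ with $\#X(\F_q)\to\infty$. Fix $a,b\geq0$, and let $\cL$ be a uniformly random line bundle on $X$ of degree $g-1+a-b$. Then
$$
\lim \P(h^0(\cL)=a)=\mu(a,b).
$$
\end{theorem}

Some hypothesis on the curves is necessary, since hyperelliptic curves follow a different law, which comes from rank two bundles on the projective line \cite{ST17}.

Theorem~\ref{T:introtail} comes from a short count, in Section~\ref{S:tail}, of the ways to exchange one element of $T$. In Section~\ref{S:count}, we reduce \eqref{E:law} to the statement that certain codewords vanish on a proportion $1/q$ of their coordinates. We prove this statement in two ways. In Section~\ref{S:arrays}, we put the generator matrix in systematic form with respect to a random basis and pass to a limit. The limit is an exchangeable array whose law is invariant under pivoting, and we show that this forces its entries to be independent and uniform. In Section~\ref{S:curves}, we instead average over divisor classes, where the mean number of sections turns out to be the only moment we need.

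We close with some comments on the hypotheses. The constant $1$ in \eqref{E:hyp} cannot be lowered uniformly in $q$. The direct sum of two algebraic geometry codes of equal length and rates $1/2\pm\epsilon$ allows $x$ and $y$ close to $1/2-\epsilon-\gamma$, yet $\delta(T_0)$ is typically linear in $n$. Some condition on subfields is needed in Theorem~\ref{T:univ}, because extending scalars changes $q$ without changing any rank or distance. For square $q$, we do not know whether the exceptional set in Theorem~\ref{T:AG} (3) can be taken to be empty for the optimal towers. Lastly, both designed distances of an algebraic geometry code are linear in $n$ when $\gamma<R<1-\gamma$. Our condition $\gamma<R(1-R)$ omits an interval of length $O(\gamma^2)$ at each end of this range, and we prove nothing there.

\section{Background on codes and their bases}\label{S:background}

For $T\subset E$, define
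$$
V(T)=\{c\in C \mid c|_T=0\}\qquad\text{and}\qquad W(T)=\{w\in C^\perp\mid \supp w\subset T\}.
$$
Then $\dim V(T)=k-\rk T$ and $\dim W(T)=|T|-\rk T$, so $\delta(T)$ is the smaller of these two dimensions. Replacing $C$ by $C^\perp$ and $T$ by $E\setminus T$ interchanges $V$ and $W$. The support of a subspace is the union of the supports of its elements. We will often use the following two facts.
\begin{itemize}
\item Adding $e\notin T$ to $T$ raises the rank if and only if $e\in\supp V(T)$.
\item Deleting $f\in T$ from $T$ preserves the rank if and only if $f\in\supp W(T)$.
\end{itemize}

A \emph{basis} is a set $B\subset E$ with $|B|=\rk B=k$. For $f\in B$, let $c_f$ be the codeword that is $1$ at $f$ and $0$ on the rest of $B$. The \emph{systematic matrix} $M_B$ has entries $M_B(f,e)=c_f(e)$ for $f\in B$ and $e\in E\setminus B$. The set $E\setminus B$ is a basis for $C^\perp$, with systematic matrix $-M_B^{\mathsf T}$.

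Suppose that the rows $f_1,\dots,f_\ell$ and the columns $e_1,\dots,e_\ell$ of $M_B$ meet in a block $P$. Replacing each $f_t$ by $e_t$ gives another basis if and only if $P$ is invertible. In that case the new systematic matrix is obtained by the \emph{pivot}
\begin{equation}\label{E:pivot}
\begin{pmatrix}P&Q\\U&Y\end{pmatrix}\longmapsto
\begin{pmatrix}P^{-1}&P^{-1}Q\\-UP^{-1}&Y-UP^{-1}Q\end{pmatrix},
\end{equation}
which is an involution.

All curves are smooth, projective, and geometrically connected. Let $X$ be a curve of genus $g$ over $\F_q$, let $E\subset X(\F_q)$ have $n$ elements, and let $G$ be a divisor class of degree $m$ with $2g-2<m<n$. The associated \emph{algebraic geometry code} is the image of $H^0(X,G)$ under evaluation at $E$. It is well defined up to rescaling the coordinates, which does not affect ranks or supports. Riemann-Roch gives \cite[Section 2.2]{Sti09}
\begin{equation}\label{E:designed}
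k=m+1-g,\qquad d\geq n-k+1-g,\qquad d^\perp\geq k+1-g,
\end{equation}
and evaluation identifies $H^0(X,G-T)$ with $V(T)$. The residue codes used in \cite{PCZ21} are also of this form.

Under the hypotheses of Theorem~\ref{T:AG}, we have
\begin{equation}\label{E:xy}
\Big(1-\frac{\gamma}{1-R}\Big)+\Big(1-\frac{\gamma}{R}\Big)=2-\frac{\gamma}{R(1-R)}>1.
\end{equation}
So by \eqref{E:designed}, condition \eqref{E:hyp} holds for large $n$, with $x$ and $y$ slightly smaller than the two terms on the left. The inequality $q_0\gamma<\max(R,1-R)$ says that one of these terms exceeds $1-1/q_0$. Thus parts (1) and (2) of Theorem~\ref{T:AG} follow from Theorems~\ref{T:tail} and~\ref{T:univ}.

\section{Bounding the corank}\label{S:tail}

The following theorem contains Theorem~\ref{T:introtail}. We write $p_j=\P(\delta(T_0)=j)$ and $p_*=1-1/(x+y)$.

\begin{theorem}[Distances bound the corank]\label{T:tail}
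Suppose that $C$ satisfies \eqref{E:hyp}. Then $p_0\geq p_*$, and the expected number of coordinates, taken in a random order, that are needed to reach rank $k$ is at most $k+1/(x+y-1)$. Moreover, there are $c_1,c_2>0$, depending only on $x$ and $y$, such that
$\P(\delta(T_u)\geq j)\leq c_1e^{-c_2(j+|u|)}$
for all $u$ and all $j\geq1$.
\end{theorem}

Let $\theta=(1-x)(1-y)/(xy)$. Since $xy(1-\theta)=x+y-1$, we have $\theta<1$.

\begin{lemma}\label{L:exchange}
We have $p_1\leq p_0/(xy)$, and $p_{j+1}\leq\theta p_j$ for $j\geq1$.
\end{lemma}

\begin{proof}
Let $|T|=k$ and $\delta(T)=j+1$, so that $V(T)$ and $W(T)$ both have dimension $j+1$. Choose $f\in\supp W(T)$ and $e\in\supp V(T)$, which can be done in at least $d\,d^\perp\geq xy\,k(n-k)$ ways. Deleting $f$ changes neither the rank nor $V$, and then adding $e$ raises the rank. So $T'=(T\setminus\{f\})\cup\{e\}$ has size $k$ and $\delta(T')=j$.

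We count the triples $(T,e,f)$ that give a fixed $T'$. Deleting $e$ from $T'$ lowers the rank, so $e\in T'\setminus\supp W(T')$. Also $V(T')\subset V(T)$ vanishes at $f$, so $f\in(E\setminus T')\setminus\supp V(T')$. If $j=0$, this leaves at most $k(n-k)$ choices. If $j\geq1$, then $V(T')$ and $W(T')$ are nonzero, and it leaves at most $(1-y)k\cdot(1-x)(n-k)$ choices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tail}]
By Lemma~\ref{L:exchange}, we have $1-p_0\leq p_0/(xy(1-\theta))=p_0/(x+y-1)$, which gives $p_0\geq p_*$. The lemma also gives $\P(\delta(T_0)\geq j)\leq\theta^{j-1}$ for $j\geq1$.

Now build $T_0\subset T_1\subset\cdots$ by adding random elements one at a time. As long as $V(T_u)\neq0$, the next element lowers $\delta(T_u)=\dim V(T_u)$ with probability at least $d/(n-k)\geq x$. The expected number of steps until $V$ vanishes is therefore at most
$$
\frac{\E\,\delta(T_0)}{x}\leq\frac1{x(1-\theta)}=\frac{y}{x+y-1}.
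$$
For the tail bound, choose $z>1$ with $z\theta<1$. Let $Y_u=z^{\delta(T_u)}$ if $\delta(T_u)>0$, and $Y_u=0$ otherwise. Then $\E Y_0\leq z/(1-z\theta)$ and $\E Y_{u+1}\leq(1-x+x/z)\,\E Y_u$. Markov's inequality gives the bound for $u\geq0$. The case $u\leq0$ follows by passing to $C^\perp$.
\end{proof}

\section{Coranks as a problem about zeros of codewords}\label{S:count}

In this section and the next, we consider a sequence of codes with $k,n-k\to\infty$ that satisfy \eqref{E:hyp} for fixed $x,y$. Choose a basis $B$ uniformly at random. Then choose $f_1,f_2,\ldots\in B$ and $e_1,e_2,\ldots\in E\setminus B$ independently and uniformly. We call $(M_B(f_i,e_j))_{i,j\geq1}$ the \emph{sampled array}. Any fixed number of the $f_i$ and $e_j$ are distinct with probability $1-o(1)$. The \emph{uniform array} is the array of independent uniform elements of $\F_q$.

\begin{definition}
The sequence of codes is \emph{balanced} if, for every $a\geq1$ and every nonzero $\xi\in\F_q^a$, the proportion of $E\setminus B$ on which $\sum_{i\le a}\xi_ic_{f_i}$ vanishes tends to $1/q$ in probability.
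\end{definition}

\begin{proposition}\label{P:balanced}
If the sequence of codes is balanced, then \eqref{E:law} holds for all $u$ and $j$.
\end{proposition}

\begin{proof}
Take a random column of $M_B$, restrict it to the rows $f_1,\dots,f_a$, and multiply it by an independent uniform element of $\F_q^\times$. The resulting measure on $\F_q^a$ has Fourier coefficient $z-(1-z)/(q-1)$ at $\xi\neq0$, where $z$ is the proportion in the definition. So this measure tends to the uniform one. Hence the ranks of the finite submatrices of the sampled array converge jointly in law to those of the uniform array.

Let $N(a,b)$ be the number of $T$ with $\dim V(T)=a$ and $\dim W(T)=b$. For such a $T$, let $I(T)$ be the number of $a$-tuples $F$ in $E\setminus T$ such that restriction to $F$ is injective on $V(T)$. Let $I^\perp(T)$ be the number of $b$-tuples $F'$ in $T$ such that restriction to $F'$ is injective on $W(T)$. Choosing elements one at a time shows that
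\begin{equation}\label{E:lower}
I(T)\geq x^a(n-k)^a\qquad\text{and}\qquad I^\perp(T)\geq y^bk^b.
\end{equation}
These pairs $(F,F')$ are exactly those for which $B=(T\setminus F')\cup F$ is a basis. Conversely, take a basis $B$, a tuple $F$ of $a$ distinct rows, and a tuple $F'$ of $b$ distinct columns. Then $T=(B\setminus F)\cup F'$ is counted by $N(a,b)$ if and only if $M_B$ vanishes on $F\times F'$. Therefore
\begin{equation}\label{E:count}
N(a,b)=\sum_{\substack{(B,F,F')\\ M_B|_{F\times F'}=0}}\frac1{I(T)I^\perp(T)}.
\end{equation}

For each term of this sum, $V(T)$ is spanned by the $c_f$ with $f\in F$. So up to $o(1)$, the ratio $I(T)/(n-k)^a$ is the proportion of $a$-tuples of columns that meet the rows $F$ in an invertible matrix. For random $(B,F)$, the first two moments of this proportion are probabilities of rank conditions on the sampled array, and they tend to $\eta_a$ and $\eta_a^2$. So the proportion tends to $\eta_a$ in probability. In the same way, $I^\perp(T)/k^b$ tends to $\eta_b$. The probability that $M_B$ vanishes on $F\times F'$ tends to $q^{-ab}$. Using \eqref{E:lower} to bound the exceptional terms of \eqref{E:count}, we find
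$$
\frac{N(a,b)}{N(0,0)}=\Big(\frac{n-k}{k}\Big)^{b-a}\Big(\frac{q^{-ab}}{\eta_a\eta_b}+o(1)\Big).
$$
With $u=b-a$, we have $\binom n{k+u}/\binom nk\sim((n-k)/k)^u$, and so
$$
\P(\dim V(T_u)=a)=p_0\,\frac{q^{-ab}}{\eta_a\eta_b}+o(1).
$$
By Theorem~\ref{T:tail}, we may sum this over $a=b$ and pass to the limit. Since $\sum_a\mu(a,a)=1$, we obtain $p_0\to\eta_\infty$, and the proposition follows.
\end{proof}

\section{Applying the Aldous-Hoover theorem to the systematic matrix}\label{S:arrays}

Here we prove Theorem~\ref{T:univ}. By compactness, we may pass to a subsequence along which the sampled array converges in law to an array $A=(A_{ij})_{i,j\geq1}$. Our goal is to show that $A$ is the uniform array.

\subsection{Properties of the limiting array}

The law of $A$ is invariant under permutations of the rows and, separately, of the columns. We use the following description of such arrays.

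\begin{theorem}[Aldous, Hoover; see \cite{Ald81} and Chapter 7 of \cite{Kal05}]\label{T:AH}
Let $A$ be a separately exchangeable array with entries in $\F_q$. There is a measurable map $\kappa$ from $[0,1]^3$ to the probability measures on $\F_q$ such that $A$ has the law of the following array. Choose $\omega,u_1,u_2,\dots,v_1,v_2,\ldots$ independently and uniformly from $[0,1]$. Then choose the entries independently, with $A_{ij}$ having law $\kappa_{ij}:=\kappa(\omega,u_i,v_j)$.
\end{theorem}

We assume from now on that $A$ is constructed in this way. Let $H(\omega,u,v)$ be the additive subgroup of $\F_q$ generated by the differences of elements in the support of $\kappa(\omega,u,v)$. Let $S(\omega,u,v)\subset H(\omega,u,v)$ be the group of translations that preserve $\kappa(\om,u,v)$. We write $H_{ij}$ and $S_{ij}$ for their values at $(\omega,u_i,v_j)$.

Let $\mathcal I_\ell$ be the event that the upper left $\ell\times\ell$ block of $A$ is invertible. On this event, let $A'$ be the result of applying the pivot \eqref{E:pivot} to $A$.

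\begin{lemma}\label{L:props}
The array $A$ has the following properties.
\begin{enumerate}
\item For all $\ell$ and all $\epsilon>0$, we have $\P\big(\P(\mathcal I_\ell\mid\omega)<\epsilon\big)\leq\epsilon/p_*$.
\item Conditioned on $\mathcal I_\ell$, the arrays $A$ and $A'$ have the same law.
\item Write $\|\kappa\|^2=\sum_{s\in\F_q}\kappa(\{s\})^2$. For almost all $(\omega,u)$ and almost all $(\omega,v)$, respectively,
$$
\int_0^1\big(1-\|\kappa(\omega,u,v)\|^2\big)\,dv\geq x\qquad\text{and}\qquad\int_0^1\big(1-\|\kappa(\omega,u,v)\|^2\big)\,du\geq y.
$$
In particular, almost surely $H_{ij}\neq0$ on a set of density at least $x$ in each row, and on a set of density at least $y$ in each column.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\iota(B)$ be the probability, given $B$, that the upper left block of the sampled array is invertible. Let $\Omega$ be the set of bases with $\iota(B)<\epsilon$, and let $\sigma$ be its proportion among all bases. Choose a random $T\subset E$ of size $k-\ell$, and complete it to sets $B_1,B_2$ of size $k$ by two independent random choices of $\ell$ further elements. By the Cauchy-Schwarz inequality,
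$$
(p_0\sigma)^2\leq\P(B_1,B_2\in\Omega)\leq\P(B_1\in\Omega\text{ and }B_2\text{ is a basis})\leq p_0\sigma(\epsilon+o(1)).
$$
Hence $\sigma\leq\epsilon/p_*+o(1)$ by Theorem~\ref{T:tail}. The moments of $\iota(B)$ are the probabilities that several blocks, in disjoint rows and columns, are all invertible. So $\iota(B)$ converges in law to $\P(\mathcal I_\ell\mid\omega)$, which proves (1).

For (2), fix $L\geq\ell$ and consider the tuples $(B,f_1,\dots,f_L,e_1,\dots,e_L)$ with the $f_i$ and $e_j$ distinct and the upper left $\ell\times\ell$ block invertible. They are equally likely. Exchanging $f_t$ with $e_t$ for all $t\leq\ell$, and changing $B$ accordingly, is an involution on them. It acts on the $L\times L$ corner of the sampled array by \eqref{E:pivot}, and (2) follows in the limit.

For (3), two distinct rows of $M_B$ differ in at least $d-2$ columns. Again by convergence of moments, the proportion of columns in which rows $f_1$ and $f_2$ differ converges in law to
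$$
1-\langle\kappa(\omega,u_1,\cdot),\kappa(\omega,u_2,\cdot)\rangle,
$$
where the inner product is that of the separable Hilbert space $L^2([0,1];\mathbb R^q)$. So this quantity is almost surely at least $x$. That is a closed condition on a pair of vectors. For almost every $\omega$, it therefore holds for all pairs in the support of the law of $\kappa(\omega,u,\cdot)$, including pairs of equal vectors. This gives the first inequality, and the second follows by duality.
\end{proof}

The measures $\kappa_{ij}$ can be recovered from the array. This is a standard feature of exchangeable arrays (compare \cite[Chapter 7]{Kal05}), and we include a proof.

\begin{lemma}\label{L:recover}
For any finite set of positions, each $\kappa_{ij}$ is almost surely a function of the entries of $A$ outside that set. In particular, $\kappa_{ij}$ is the conditional law of $A_{ij}$ given all the other entries.
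\end{lemma}

\begin{proof}
Let $\psi$ be an additive character of $\F_q$. Given $\omega$, let $K$ be the integral operator on $L^2[0,1]$ whose kernel at $(u,v)$ is the mean of $\psi$ under $\kappa(\omega,u,v)$. Its Hilbert-Schmidt norm is at most $1$. For $m\geq1$ and large distinct indices $i_t,j_t$, the kernel of $(KK^*)^mK$ at $(u_i,v_j)$ is the expectation, given $(\omega,u_i,v_j)$, of
$$
\psi(A_{ij_1}-A_{i_1j_1}+A_{i_1j_2}-\cdots-A_{i_mj_m}+A_{i_mj}).
$$
We average over disjoint choices of these indices and apply the law of large numbers. This shows that the value of the kernel is a function of the entries outside the given finite set.

The singular value decomposition shows that $(1-KK^*)^MK\to0$ in Hilbert-Schmidt norm as $M\to\infty$. So $K$ is a limit of linear combinations of the $(KK^*)^mK$ with $m\geq1$, with coefficients independent of $\omega$. Thus every Fourier coefficient of $\kappa_{ij}$ is a function of the entries outside the set. The last statement follows because $A_{ij}$ has law $\kappa_{ij}$ given the other entries together with $\omega$ and all the $u$'s and $v$'s.
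\end{proof}

\subsection{The effect of a pivot}

By Lemma~\ref{L:recover}, we may regard $\kappa_{ij}$ and $H_{ij}$ as functions of $A$. On $\mathcal I_\ell$, let $\kappa'_{ij}$ and $H'_{ij}$ be the same functions evaluated at $A'$. Suppose that $(i,j)$ lies outside the upper left block. Then by Lemma~\ref{L:props} (2), after conditioning on $\mathcal I_\ell$, the measure $\kappa'_{ij}$ is the law of $A'_{ij}$ given the other entries of $A'$.

The next lemma is the main step. Changing the single entry $A'_{tj}$ amounts to adding a multiple of column $t$ of $A$ to column $j$. The lemma says that such a change can be detected from the other entries of $A'$, unless the randomness in column $j$ absorbs the randomness that was added to it.

\begin{lemma}\label{L:key}
Almost surely on $\mathcal I_\ell$, for all $t\leq\ell$ and all $i,j>\ell$, we have
$$
H_{it}\cdot H'_{tj}\subset S_{ij}.
$$
\end{lemma}

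\begin{proof}
Condition on $\mathcal I_\ell$, fix $t$ and $j$, and put $c=A'_{tj}$. Let $\cG$ be the $\sigma$-algebra generated by the entries of $A'$ other than $c$. By \eqref{E:pivot}, all entries of $A$ outside column $j$ are $\cG$-measurable. For $i>\ell$, so is
$$
Z_i:=A_{ij}-cA_{it}=A'_{ij}+\sum_{t'\leq\ell,\ t'\neq t}A_{it'}A'_{t'j}.
$$
Let $\tilde A_i$ be row $i$ of $A$ with its $j$th entry replaced by $Z_i$.

Let $\cF$ be generated by $\omega$, all the $v$'s, and the first $\ell$ rows of $A$. Then $c$ is $\cF$-measurable. Given $\cF$, the rows $\tilde A_i$ for $i>\ell$ are independent with a common law $\lambda$. By the law of large numbers, $\lambda$ is $\cG$-measurable. Let $\Sigma$ be the set of $c'\in\F_q$ such that, for a row $\xi$ of law $\lambda$, the variables $\xi_t$ and $\xi_j+c'\xi_t$ are conditionally independent given the coordinates of $\xi$ other than $t$ and $j$. This set is a function of $\lambda$, so it is $\cG$-measurable.

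We now compute $\Sigma$. Fix $i>\ell$. By Lemma~\ref{L:recover}, the measures $\kappa_{it}$ and $\kappa_{ij}$ are functions of the entries other than $A_{it}$ and $A_{ij}$. Given $\cF$, the other rows are independent of $u_i$ and row $i$. So these two measures are determined by $\cF$ and the remaining entries of row $i$. Given those data, $(A_{it},A_{ij})$ thus has law $\kappa_{it}\otimes\kappa_{ij}$. Under this law,
$$
Z_i+c'A_{it}=A_{ij}+(c'-c)A_{it}
$$
is independent of $A_{it}$ if and only if $(c'-c)H_{it}\subset S_{ij}$. Hence $\Sigma=c+\Gamma$, where $\Gamma$ is the additive group of those $s\in\F_q$ such that $sH_{it}\subset S_{ij}$ almost surely given $\cF$.

Since $c\in\Sigma$ and $\Sigma$ is $\cG$-measurable, the conditional law $\kappa'_{tj}$ of $c$ given $\cG$ is supported on the coset $\Sigma$. Therefore $H'_{tj}\subset\Gamma$, as claimed.
\end{proof}

\subsection{Identifying the limiting array}

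Let $r=r(\omega)$ be the essential supremum of $|H(\omega,u,v)|$ over $(u,v)$. By Lemma~\ref{L:props} (3), we have $r\geq2$.

\begin{lemma}\label{L:coset}
Almost surely, every $\kappa_{ij}$ is the uniform measure on a coset of an additive subgroup of order $r$.
\end{lemma}

\begin{proof}
Let $\rho(\omega,u)$ be the measure of the set of $v$ with $|H(\omega,u,v)|=r$. We first show that, almost everywhere, $\rho>0$ implies $\rho\geq x$. Take $\ell=1$, and condition on a value of $(\omega,u_2)$ with $\rho(\omega,u_2)>0$. With positive probability, we have both $|H_{21}|=r$ and $A_{11}\neq0$, by Lemma~\ref{L:props} (3) for the first column. On this event, Lemma~\ref{L:key} gives $|S_{2j}|\geq r$, and so $|H_{2j}|=r$, for every $j>1$ with $H'_{1j}\neq0$. These $j$ have density at least $x$, by Lemma~\ref{L:props} (2) and (3). So $\rho(\omega,u_2)\geq x$.

Next we show that, almost everywhere, $\rho(\omega,u)>0$ implies $|S(\omega,u,v)|=r$. Take $\ell$ large and $i=j=\ell+1$. Let $\Omega_\ell$ be the event that $\rho(\omega,u_i)\geq x$ and $|S_{ij}|<r$. Its probability $\sigma$ does not depend on $\ell$. Given $\omega$, the events $\Omega_\ell$ and $\mathcal I_\ell$ are independent. So Lemma~\ref{L:props} (1), with $\epsilon=p_*\sigma/2$, gives
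\begin{equation}\label{E:positive}
\P(\Omega_\ell\cap\mathcal I_\ell)\geq p_*\sigma^2/4.
\end{equation}
Fix $x'<x$ and $y'<y$ with $x'+y'>1$. By the law of large numbers and Lemma~\ref{L:props} (2) and (3), both of the following hold on $\Omega_\ell\cap\mathcal I_\ell$, outside an event whose probability tends to $0$ as $\ell\to\infty$:
\begin{itemize}
\item at least $x'\ell$ of the indices $t\leq\ell$ have $|H_{it}|=r$;
\item at least $y'\ell$ of the indices $t\leq\ell$ have $H'_{tj}\neq0$.
\end{itemize}
When both hold, some $t$ has both properties. Then Lemma~\ref{L:key} gives $|S_{ij}|\geq r$, which is impossible on $\Omega_\ell$. So the left side of \eqref{E:positive} tends to $0$, and $\sigma=0$.

By the definition of $r$, a set of $u$ of positive measure has $\rho(\omega,u)>0$. What we have shown therefore implies that for almost every $v$, a set of $u$ of positive measure has $|H(\omega,u,v)|=r$. We now apply the previous two paragraphs to $-A^{\mathsf T}$, which is the limiting array of the dual codes. This gives $|S(\omega,u,v)|=r$ almost everywhere. Hence $S=H$ almost everywhere, and the lemma follows.
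\end{proof}

\begin{lemma}\label{L:subfield}
Almost surely, $r$ is the order of a subfield of $\F_q$.
\end{lemma}

\begin{proof}
Take $\ell=1$ and condition on $\mathcal I_1$, which has positive probability given almost any $\omega$. The entries of $A$ other than $A_{22}$ generate the same $\sigma$-algebra as the entries of $A'$ other than $A'_{22}$, and $A_{22}-A'_{22}$ is measurable for it. So $H'_{22}=H_{22}$. By Lemma~\ref{L:coset}, applied to both $A$ and $A'$, the groups $H_{21}$, $H'_{12}$, and $H_{22}$ all have order $r$.

By Lemma~\ref{L:key}, we have $H_{21}H'_{12}\subset H_{22}$. For a nonzero $c\in H'_{12}$, it follows that $cH_{21}=H_{22}$. So the subfield $\{s\in\F_q\mid sH_{22}\subset H_{22}\}$ contains $c^{-1}H'_{12}$, and has at least $r$ elements. It has at most $r$ elements, because $H_{22}$ is a nonzero vector space over it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:univ}]
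By Lemma~\ref{L:coset}, we have $\|\kappa\|^2=1/r$ almost everywhere. Lemma~\ref{L:props} (3) then gives $1-1/r\geq\max(x,y)>1-1/q_0$, so $r>q_0$. By Lemma~\ref{L:subfield}, we have $r=q$, and $A$ is the uniform array.

This holds for every subsequential limit, so the sampled array converges in law to the uniform array. The first two moments of the proportion in the definition of a balanced sequence therefore tend to $1/q$ and $1/q^2$. So the sequence is balanced, and Proposition~\ref{P:balanced} completes the proof.
\end{proof}

\section{Averaging over divisor classes}\label{S:curves}

We now prove Theorem~\ref{T:BN} and part (3) of Theorem~\ref{T:AG}. We consider a sequence of curves $X$ with $\#X(\F_q)\to\infty$, so that $g\to\infty$. Averaging codes over the class group goes back to Vl\u{a}du\c{t} \cite{Vla87}. Our first lemma is an estimate for the number of effective divisors, of the kind found in \cite{TV97}.

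\begin{lemma}\label{L:moment}
Let $m-g$ be bounded, and let $\cL$ be uniformly random in $\Pic^m(X)$. Then
$$
\E\big(q^{h^0(\cL)}-1\big)=q^{m+1-g}+o(1).
$$
\end{lemma}

\begin{proof}
Let $h=|\Pic^0(X)|$, and let $D_m$ be the number of effective divisors of degree $m$. The left side is $(q-1)D_m/h$. We have
$$
\sum_m D_mt^m=\frac{L(t)}{(1-t)(1-qt)},
$$
where $L$ is a polynomial with $L(1/q)=q^{-g}h$. Put $\tau=5/(4q)$, so that $1/q<\tau<q^{-1/2}$. Moving the contour in Cauchy's formula to $|t|=\tau$ gives
\begin{equation}\label{E:contour}
\frac{(q-1)D_m}{h}=q^{m+1-g}+O\Big((5/4)^{-g}\max_{|t|=\tau}\frac{|L(t)|}{L(1/q)}\Big).
\end{equation}

Let $N_j=\#X(\F_{q^j})$. Then $\log L(t)=\sum_j(N_j-q^j-1)t^j/j$, and $|N_j-q^j-1|\leq2gq^{j/2}$ by Weil's theorem. Fix $J$ so large that the terms with $j>J$ contribute at most $g/100$ in absolute value whenever $|t|\leq\tau$.

As in the Drinfeld-Vl\u{a}du\c{t} bound \cite{VD83}, summing the Fej\'er kernel over the Frobenius angles gives $\sum_{j<M}(1-j/M)N_jq^{-j/2}\leq g+O_M(1)$ for each $M$. Hence $\sum_{j\leq J}N_jq^{-j/2}\leq g+o(g)$. Since $5/4<\sqrt q$, we also have
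$$
\frac{\tau^j-q^{-j}}j\leq\frac14\Big(\frac54\Big)^{j-1}q^{-j}\leq\frac{q^{-j/2}}{4\sqrt q}.
$$
So for $|t|=\tau$,
$$
\log\frac{|L(t)|}{L(1/q)}\leq\sum_{j\leq J}N_j\frac{\tau^j-q^{-j}}j+\frac g{50}+O(1)\leq\Big(\frac1{4\sqrt2}+\frac1{50}+o(1)\Big)g.
$$
As $1/(4\sqrt2)+1/50<1/5<\log(5/4)$, the error term in \eqref{E:contour} tends to $0$.
\end{proof}

Using this one moment in three consecutive degrees controls the zeros of all sections at once.

\begin{lemma}\label{L:zeros}
Let $\cL$ be as in Lemma~\ref{L:moment}, and let $Y\subset X(\F_q)$ be any sets with $|Y|\to\infty$. For a section $s$ of $\cL$, let $z(s)$ be the proportion of the points of $Y$ at which $s$ vanishes. Then
$$
\E\sum_{0\neq s\in H^0(X,\cL)}\big(z(s)-1/q\big)^2\to0.
$$
\end{lemma}

\begin{proof}
For distinct points $P_1,\dots,P_i$, the sections that vanish at all of them are the sections of $\cL(-P_1-\cdots-P_i)$, which is uniformly random in $\Pic^{m-i}(X)$. Averaging over $P_1,\dots,P_i\in Y$, Lemma~\ref{L:moment} gives
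$$
\E\sum_{s\neq0}z(s)^i=q^{m+1-g-i}+o(1)\qquad\text{for }i=0,1,2.
$$
For $i=2$, the pairs with $P_1=P_2$ contribute only $O(1/|Y|)$. The lemma follows on expanding the square.
\end{proof}

We can now find the distribution of $h^0$ from the way it changes when one local condition is imposed. A similar Markov chain is used for Selmer ranks in \cite{KMR14}.

\begin{proof}[Proof of Theorem~\ref{T:BN}]
Take $Y=X(\F_q)$. Suppose that $h^0(\cL)=a$, and let $\beta$ be the proportion of points of $Y$ at which all sections of $\cL$ vanish. Then $\sum_{s\neq0}(1-z(s))=(1-\beta)(q^a-q^{a-1})$. So by Lemma~\ref{L:zeros}, outside an event of probability $o(1)$, if $h^0(\cL)=a$ then $\beta=q^{-a}+o(1)$.

Let $p(a,b)$ be the probability in the theorem. Choose $\cL$ uniformly of degree $g+a-b$, and independently choose $P$ uniformly in $X(\F_q)$. Then $\cL'=\cL(-P)$ is uniform of degree $g-1+a-b$, and is also independent of $P$. Consider the event that $h^0(\cL)=a+1$ and $h^0(\cL')=a$. By the previous paragraph, it has probability $(1-q^{-a-1})p(a+1,b)+o(1)$.

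By Riemann-Roch, the same event says that $\omega_X\otimes(\cL')^{-1}$ has $h^0=b$ and that all of its sections vanish at $P$, where $\omega_X$ is the canonical bundle. So it also has probability $q^{-b}p(a,b)+o(1)$. Thus
$$
p(a+1,b)=\frac{q^{-b}}{1-q^{-a-1}}\,p(a,b)+o(1).
$$
Since Serre duality gives $p(a,b)=p(b,a)$, we obtain $p(a,b)=p(0,0)q^{-ab}/(\eta_a\eta_b)+o(1)$. By Lemma~\ref{L:moment}, we have $p(a,a)=O(q^{-a})$ uniformly along the sequence. We may therefore sum over $a=b$ and conclude that $p(0,0)\to\eta_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:AG} (3)]
Fix $a\geq1$. For a class $G$ of degree $m=k+g-1$, let $\epsilon_a(G)$ be the average, over $T\subset E$ of size $k-a$, of
$$
\sum_{0\neq c\in V(T)}\big(z(c)-1/q\big)^2,
$$
where $z(c)$ is the proportion of $E\setminus T$ on which $c$ vanishes. For each $T$, as $G$ varies the class $G-T$ is uniform of degree $g-1+a$. Lemma~\ref{L:zeros}, whose proof is uniform in the choice of $Y$, shows that the average of $\epsilon_a(G)$ over $G$ tends to $0$.

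By Markov's inequality, if $a_n\to\infty$ slowly enough, then all but a proportion $o(1)$ of the classes satisfy $\sum_{a\leq a_n}\epsilon_a(G)\leq1/a_n$. We take the remaining classes as the exceptional set.

Now let the classes $G$ avoid this set. If $B$ is a uniformly random basis and $F$ is a random set of $a$ of its elements, then the law of $T=B\setminus F$ has density at most $1/p_0\leq1/p_*$ with respect to the uniform law. The space $V(T)$ is spanned by the $c_f$ for $f\in F$, and $E\setminus T$ differs from $E\setminus B$ in only $a$ elements. So the sequence of codes is balanced, and Proposition~\ref{P:balanced} applies.
\end{proof}

\section{Secret sharing}\label{S:sharing}

We return to Question~\ref{Q:PCZ}. In the scheme attached to a code $C$ and a coordinate $P_0\in E$, the dealer picks a uniformly random codeword whose value at $P_0$ is the secret. Each player in $E\setminus\{P_0\}$ receives the corresponding coordinate. A coalition $T$ is \emph{qualified} if $V(T)$ vanishes at $P_0$. A qualified coalition can recover the secret, and any other coalition learns nothing about it. Let $\phi(u)$ be the proportion of coalitions of size $k+u$ that are qualified.

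\begin{corollary}\label{C:sharing}
Consider a sequence of codes as in Theorem~\ref{T:AG}, with any choice of the points $P_0$.
\begin{enumerate}
\item There are $c_1,c_2>0$, depending only on $R$ and $\gamma$, such that for $n$ large and all $u\geq0$,
$$
\phi(-u)\leq c_1e^{-c_2u}\qquad\text{and}\qquad\phi(u)\geq1-c_1e^{-c_2u}.
$$
\item We have $\limsup_{n\to\infty}\big(\phi(0)-\phi(-1)\big)<1$.
\item If $q_0\gamma<\max(R,1-R)$, then for each $u\in\Z$,
$$
\lim_{n\to\infty}\phi(u)=\sum_{b-a=u}q^{-a}\mu(a,b).
$$
For every $q$, the same holds outside a proportion $o(1)$ of the divisor classes.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $C_1$ and $C_2$ be the codes on $E\setminus\{P_0\}$ defined by $G$ and $G-P_0$. They have dimensions $k$ and $k-1$, and both satisfy the hypotheses of Theorem~\ref{T:AG}. Let $V_1(T)$ and $V_2(T)$ be their spaces of codewords vanishing on $T$. Then $\dim V_1(T)-\dim V_2(T)$ is $0$ if $T$ is qualified, and is $1$ otherwise.

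If $T$ has rank $k$ for $C_1$, then it is qualified. If $T$ has rank $|T|$ for $C_2$, then it also has rank $|T|$ for $C_1$, and it is not qualified. So (1) follows from Theorem~\ref{T:AG} (1).

For (2), choose a random coalition $T$ of size $k-2$ and two further random players $e,e'$. Then $\phi(0)-\phi(-1)$ is the probability that $T\cup\{e,e'\}$ is qualified and $T\cup\{e\}$ is not. By Theorem~\ref{T:tail} for $C_1$, we have $\dim V_1(T)=2$ with probability at least $p_*$. Given such a $T$, evaluation at $e$ and evaluation at $e'$ agree on $V_1(T)$ with probability at least $q^{-2}-o(1)$, and in that case adding $e'$ changes nothing. So $\phi(0)-\phi(-1)\leq1-p_*q^{-2}+o(1)$.

For (3), let $m_u=\sum_{b-a=u}a\,\mu(a,b)$. We apply part (2) or part (3) of Theorem~\ref{T:AG} to both $C_1$ and $C_2$, and use part (1) for uniform integrability. This gives
$$
1-\phi(u)=\E\dim V_1(T)-\E\dim V_2(T)\to m_u-m_{u+1}.
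$$
Now $m_u$ is also the limiting mean dimension of the left kernel of a uniformly random $k\times(k+u)$ matrix. Appending a uniformly random column shrinks a kernel of dimension $a$ with probability $1-q^{-a}$. Hence $m_u-m_{u+1}=\sum_{b-a=u}(1-q^{-a})\mu(a,b)$, which proves (3).
\end{proof}

\end{document}
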